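# Reasoning about Total Disclosure in the Presence of Functional Dependencies: Losslessness Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A data owner who publishes views of a source would like to know, at the very least, that the views hide something. The simplest form of this question concerns one source relation, constrained by functional dependencies and published through projections: is the source always determined by what is published? This is the losslessness problem of relational design theory. The familiar chase test decides whether the *join* recovers the source, and Beeri and Vardi showed in 1984 that this settles the question for acyclic decompositions. We show that the general problem is undecidable, over both finite and unrestricted relations. Four projections and dependencies with two attributes on the left suffice. Both numbers are optimal, since lowering either one makes the problem polynomial. We also show that Vardi's theorem on first-order reconstruction of the source fails over finite relations, and admits no computable bound over unrestricted ones.

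## 1 Introduction

Sources are often exposed only through declarative mappings. An attacker who sees the published data, and who knows the mappings and the constraints on the sources, can reason about which sources are possible. The worst outcome for the owner is that only one source is ever possible. We call this *total disclosure*.

**Example 1.** A company stores a relation with attributes Name, Grade and Salary. It publishes the projections onto (Name, Grade) and (Grade, Salary). Without constraints, this can leave individual salaries hidden. If the functional dependency Grade → Salary is known to hold, joining the two projections always returns the source.

Benedikt, Bourhis, Jachiet and Thomazo [2019] studied how source constraints affect disclosure. They classified the complexity of deciding whether *some* secret is revealed on *some* instance, for several classes of tuple-generating dependencies. We ask whether *every* source fact is revealed on *every* instance. We consider their simplest mappings, projections, together with functional dependencies (FDs).

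In this setting the question is as old as normalization theory, where total disclosure is the goal. A decomposition is *lossless* if the map from a relation to its projections is injective [Rissanen, 1977; Maier et al., 1980; Vardi, 1982]. Textbooks test the stronger *lossless join* property, which is decidable in polynomial time [Aho et al., 1979]. The two properties coincide for acyclic decompositions [Beeri and Vardi, 1984]. In general, as Vardi [1982] showed, the inverse of a lossless decomposition need not be the join.

**Example 2.** Publish the projections $ABEF$, $ACF$, $BDE$, $CD$ of a relation satisfying
$$C\to E,\qquad D\to F,\qquad EF\to CD,\qquad AD\to C,\qquad BC\to D.$$
The relation $\{001100,\ 010210,\ 102001,\ 220011\}$ over $ABCDEF$ satisfies these FDs, and the join of its projections contains $000000$. So the join is lossy.

Nevertheless nothing is ever hidden. Let $r,r'$ satisfy the FDs and have the same projections, and let $t\in r$. Choose in turn $t_0\in r'$, $t_1\in r$, $t_2\in r'$, $t_3\in r$, agreeing with the preceding tuple on $ABEF$, $ACF$, $CD$, $BDE$ respectively. Apply $C\to E$ to $t_0,t_2$ and $D\to F$ to $t_1,t_3$. This shows that $t,t_3$ agree on $EF$, hence on $D$. So $t,t_1$ agree on $AD$, hence on $C$, and $t(C)=t_0(C)$. Symmetrically $t(D)=t_0(D)$. Thus $t=t_0\in r'$.

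To our knowledge, the decidability of losslessness under FDs has remained open since that work. We show that **losslessness is undecidable, already for four projections of a single relation**.

In Section 3 we translate losslessness into a problem about subgroups. The translation shows that the join test is complete for at most three projections, and for FDs with at most one attribute on the left. In Section 4 we show that undecidability begins immediately beyond these cases. We also show there that a finite source can be totally disclosed although no relational algebra query recovers it. Table 1 in Section 6 summarizes the classification, and the appendix contains the longer proofs.

## 2 Preliminaries

A *tuple* over a finite set $U$ of attributes is a function on $U$. A *relation* is a set of tuples, possibly infinite.

**Source constraints.** A relation satisfies the FD $Y\to A$ if any two of its tuples that agree on $Y\subseteq U$ also agree on $A\in U$. Several attributes on the right abbreviate several FDs. Given a set $\Sigma$ of FDs, a relation is *legal* if it satisfies $\Sigma$. A *key* is a set $Y$ such that $\Sigma$ implies $Y\to U$.

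**Mappings.** A *decomposition* $\Delta=(U,\Sigma,(X_i)_{i\in I})$ adds finitely many *components* $X_i\subseteq U$ whose union is $U$. The *image* of a relation $r$ is the instance $\mathcal M(r)=(\pi_{X_i}r)_{i\in I}$.

**Disclosure and losslessness.** $\Delta$ is *lossless* if $\mathcal M$ is injective on legal relations. It is *finitely lossless* if $\mathcal M$ is injective on finite legal relations. It has a *lossless join* if every legal relation is the natural join of its projections.

In the terminology of Benedikt et al. [2019], a source fact is disclosed at an image if it holds in all finite legal sources with that image. Finite losslessness thus says that every fact of every finite legal source is disclosed. Equivalently, the projections *determine* the identity query under $\Sigma$, in the sense of Nash et al. [2010].

A *reconstruction formula* is a first-order formula over the published relations whose answer on $\mathcal M(r)$ is $r$, for every finite legal $r$.

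## 3 Reducing Losslessness to Constraints on Subgroups

The argument in Example 2 walks back and forth between two relations. Such walks form a group, and the walks that always preserve a given attribute form a subgroup.

**Definition 1.** A *solution* of $\Delta$ consists of:

- a group $W$ with a homomorphism to $\mathbb Z/2$, which divides its elements into *even* and *odd* ones;
- odd elements $s_i$ with $s_i^2=1$, for $i\in I$;
- subgroups $K_A\le W$, for $A\in U$.

These must satisfy:

- **(S1)** $s_i\in K_A$ whenever $A\in X_i$.
- **(S2)** For each $Y\to A$ in $\Sigma$, every even element of $\bigcap_{B\in Y}K_B$ lies in $K_A$.

A solution is *finite* if $W$ is finite. It is *proper* if $\bigcap_{A\in U}K_A$ contains no odd element.

If all the $s_i$ are equal, the solution is not proper, by (S1).

**Theorem 1.** *Let $\Delta$ be a decomposition.*

1. *A proper solution yields two disjoint nonempty legal relations with the same image. They are finite if the solution is finite.*
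2. *If $\Delta$ is not lossless, it has a proper solution.*
3. *If $\Delta$ is not finitely lossless and every component contains a key, it has a finite proper solution.*

*Proof.* (1) For $w\in W$ define the tuple $t_w$ by $t_w(A)=(A,wK_A)$. Then $t_w$ and $t_{w'}$ agree on $A$ exactly when $w^{-1}w'\in K_A$. Put
$$r_0=\{t_w: w\text{ even}\},\qquad r_1=\{t_w:w\text{ odd}\}.$$
Both relations are legal by (S2). By (S1), $t_w$ and $t_{ws_i}$ agree on $X_i$, so the images coincide. Properness says that $r_0\cap r_1=\emptyset$.

(2) Let $r,r'$ be legal with the same image, and let $t\in r\setminus r'$. Let $W=\langle s_i\ (i\in I)\mid s_i^2=1\rangle$, with parity given by word length. Its Cayley graph is a tree. Working outwards from $t_1=t$, choose tuples $t_w$ such that $t_w\in r$ for even $w$, $t_w\in r'$ for odd $w$, and $t_w,t_{ws_i}$ agree on $X_i$. Put
$$K_A=\{g\in W: t_{wg}(A)=t_w(A)\text{ for all }w\in W\}.$$
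These are subgroups satisfying (S1). For even $g$, the tuples $t_{wg}$ and $t_w$ lie in the same legal relation, which gives (S2). An odd $g$ lying in every $K_A$ would give $t=t_g\in r'$.

(3) Let $r\ne r'$ be finite and legal with the same image, and let $\Omega$ be their tagged disjoint union. Since $X_i$ contains a key, each point of $\Omega$ agrees on $X_i$ with exactly one point on the other side. This defines an involution $s_i$ of $\Omega$. Let $W$ be the permutation group these generate, calling an element odd if it exchanges the two sides. Let $K_A$ consist of the elements that preserve the $A$-value of every point. Then (S1) and (S2) hold as before. An odd element lying in every $K_A$ would give $r=r'$. ∎

### 3.1 A Refinement for Decompositions with Identifiers

We say that $\Delta$ *has identifiers* if each $X_i$ contains an attribute $Z_i$ such that $Z_i\to A$ is in $\Sigma$ for all $A$. A solution is then *reduced* if the only even element of each $K_{Z_i}$ is $1$. In a reduced solution, an FD with right side $Z_i$ imposes equations on the group.

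**Lemma 1.** *If $\Delta$ has identifiers and a proper solution, then it has a reduced proper solution, which is finite if the original one is.*

*Proof.* Restricting all subgroups, we may assume that the $s_i$ generate $W$. By (S2), the even part $N$ of $K_{Z_i}$ is independent of $i$ and is contained in every $K_A$. It is normal in $K_{Z_i}$, which contains $s_i$. Hence it is normal in $W$. Since $N$ is even and lies in every $K_A$, parity, (S1), (S2) and properness all pass to $W/N$ and the subgroups $K_A/N$. ∎

### 3.2 Tractable Cases

**Theorem 2.** *Suppose that $\Delta$ has at most three components, or that each of its FDs has at most one attribute on the left. Then losslessness, finite losslessness and the lossless join property are equivalent. In particular they are decidable in polynomial time.*

*Proof.* A lossless join implies losslessness, which implies finite losslessness. Suppose the join is lossy. Then there are a legal $r$, a tuple $t\notin r$, and tuples $t_i\in r$ agreeing with $t$ on $X_i$. By Theorem 1 it suffices to find a finite proper solution.

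Write $i\sim_A j$ if $t_i(A)=t_j(A)$. The set $D_A=\{i:t_i(A)=t(A)\}$ is one class of $\sim_A$. Let $W$ be the group of subsets of $I$ under symmetric difference $\triangle$, with parity given by cardinality and $s_i=\{i\}$. Let $K_A$ consist of the sets that meet every class of $\sim_A$ other than $D_A$ in an even number of points.

Condition (S1) holds. An even set lies in $K_A$ exactly when it meets *every* class of $\sim_A$ evenly. This gives (S2) under either hypothesis:

- If $|I|\le3$, a nonempty even set is a pair $\{i,j\}$. It lies in $K_A$ exactly when $i\sim_A j$, so (S2) follows from the legality of $r$.
- For an FD $B\to A$, each class of $\sim_A$ is a union of classes of $\sim_B$. For an FD $\emptyset\to A$, we have $K_A=W$.

If this solution is proper, we are done. Otherwise let $w$ be odd and lie in every $K_A$. Then $i\in D_A$ exactly when the even set $w\triangle\{i\}$ lies in $K_A$. So (S2) gives $\bigcap_{B\in Y}D_B\subseteq D_A$ for each FD $Y\to A$. Therefore the subgroups $K'_A=\{w':w'\subseteq D_A\}$ also form a solution. It is proper, because no $t_i$ equals $t$ and hence $\bigcap_A D_A=\emptyset$.

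The time bound is that of the lossless join test [Aho et al., 1979]. ∎

## 4 Lower Bounds

Our main result shows that Theorem 2 is optimal in both parameters.

**Theorem 3.** *From a deterministic two-counter machine $\mathcal C$ one can compute a decomposition $\Delta_{\mathcal C}$ such that:*

1. *if $\mathcal C$ accepts, then $\Delta_{\mathcal C}$ is lossless;*
2. *if $\mathcal C$ rejects, then $\Delta_{\mathcal C}$ is not finitely lossless.*

*The decomposition has identifiers and four components. Each attribute occurs in at most two components, and each FD has at most two attributes on the left.*

*Outline (the proof is in Appendix A).* The FDs force three of the four generators to satisfy the relations of point reflections of the grid $\mathbb Z^2$. The fourth generator differs from a point reflection by an element $c$. The conjugates $c_v$ of $c$ are indexed by grid points, so each attribute $A$ defines a set of points $\{v:c_v\in K_A\}$. FDs act on these sets as Horn rules, and placing $A$ in one of the first three components closes its set under a reflection.

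Reflections propagate information in both directions, whereas a machine must move in one. We solve this by forcing attributes for the odd rows and odd columns, which serve as filters. These are the delicate part of the construction, since their sets must be able to omit the origin, where all derivations begin.

If the machine accepts, the FDs force $c=1$, and then force all four generators to coincide. If it rejects, its run fits on a finite torus, and a wreath product over that torus gives a finite proper solution.

**Corollary 1.** *No decidable set contains all lossless decompositions and only finitely lossless ones. Losslessness is $\Sigma^0_1$-complete and finite losslessness is $\Pi^0_1$-complete. All of this holds under the restrictions of Theorem 3.*

*Proof.* Losslessness is the validity of a first-order sentence about two relations, so it is recursively enumerable. Failure of finite losslessness is recursively enumerable by exhaustive search. The accepting and the rejecting two-counter machines form an effectively inseparable pair. A recursively enumerable set that contains one member of such a pair and avoids the other is creative, hence many-one complete [Minsky, 1967; Rogers, 1967]. Now apply Theorem 3. ∎

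We next ask how an attacker recovers a totally disclosed source. Using Beth's definability theorem, Vardi [1982] showed that every decomposition that is lossless over all relations has a first-order inverse. This has no analogue for finite losslessness, and no effective quantitative form.

**Theorem 4.**

1. *Some finitely lossless decomposition has no reconstruction formula.*
2. *There is no computable function $f$ such that every lossless $\Delta$ has a reconstruction formula of quantifier rank at most $f(|\Delta|)$.*

The proof, in Appendix B, applies Theorem 1 to groups constructed by Slofstra [2020]. It does not restrict the number of components to four.

## 5 Related Work

The closest results are those of Vardi [1982] and Beeri and Vardi [1984] discussed above. Imieliński and Spyratos [1984] distinguish closed-world from open-world losslessness and give tests for the latter. Information capacity [Hull, 1986; Groz et al., 2026] asks whether some injective mapping between two schemas exists, whereas our mapping is given.

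Determinacy is undecidable for conjunctive views [Gogacz and Marcinkowski, 2015; 2016], by constructions whose views contain large joins. Without constraints, determinacy of self-join-free queries by project-select views is decidable [Zhang et al., 2024]. In Theorem 3, both the views and the query are single atoms. Alternating between two instances with the same image, as in Theorem 1(2), is a standard technique in this literature [Nash et al., 2010].

Implication for FDs and inclusion dependencies is undecidable [Mitchell, 1983; Chandra and Vardi, 1985], and unrestricted implication remains so for typed inclusion dependencies [Cosmadakis and Kanellakis, 1986]. Losslessness is a very special case of that problem (Appendix C), so those lower bounds do not transfer to it.

Several of our tools have precedents. Tables of cosets appear in information theory [Chan and Yeung, 2002] and in the construction of Latin bitrades, which are pairs of ternary relations with equal binary projections [Cavenagh et al., 2008]. Encoding group equations by incidence conditions underlies the undecidability results of Herrmann [1995] and Kühne and Yashfe [2022]. Counter machines were simulated in solvable groups by Kharlampovich [1981] and in finite groups by Slobodskoi [1981].

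## 6 Summary and Conclusion

| | At most one attribute on the left | Two or more allowed |
|---|---|---|
| **At most three projections** | PTime (Theorem 2) | PTime (Theorem 2) |
| **Four or more projections** | PTime (Theorem 2) | Undecidable (Theorem 3) |

*Table 1: Total disclosure under FDs. Each entry holds over both finite and unrestricted relations.*

No algorithm can tell whether four projections of a relation with FDs hide anything at all. Even when they are known to hide nothing, projections need not be invertible in relational algebra over finite relations. We leave open whether every fixed finitely lossless decomposition can be inverted in polynomial time.

## A Detailed Proof of Theorem 3: Undecidability for Four Projections

### A.1 The Reduction

Throughout, $k$ ranges over $\{1,2\}$ and $\bar k=3-k$.

**Machines.** A configuration is a pair $(q,a)$ of a state and a vector $a\in\mathbb N^2$. The run starts at $(\mathit{init},(0,0))$ and stops if it reaches $\mathit{acc}$ or $\mathit{rej}$. Every other state $q$ has one instruction, on some counter $k$:

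- an *increment* adds one to counter $k$ and goes to $\mathrm{next}(q)$;
- a *test* goes to $\mathrm{zero}(q)$ if counter $k$ is zero, and otherwise subtracts one and goes to $\mathrm{next}(q)$.

**The grid.** Let $P$ be the group of maps $v\mapsto\pm v+a$ on $\mathbb Z^2$, composed from right to left. Put
$$p_0=(0,0),\quad p_1=(1,0),\quad p_2=(0,1),\quad p_3=(1,1),\qquad \rho_i(v)=p_i-v.$$
Let $\tau_k$ be translation by $p_k$. Since $\rho_i\rho_j$ is translation by $p_i-p_j$, we have
$$\tau_k=\rho_k\rho_0=\rho_3\rho_{\bar k},\qquad \rho_0=\rho_1\rho_3\rho_2,\qquad \rho_1\rho_0\rho_1=\rho_1\rho_2\rho_3. \tag{$*$}$$

The counter vector $a$ will be represented by the point $2a$. For a state $q$ with an instruction on counter $k$, set
$$(i_1,i_2,i_3,i_4)=\begin{cases}(\bar k,3,\bar k,3)&\text{for an increment,}\\ (3,\bar k,3,\bar k)&\text{for a test.}\end{cases}$$
Applying $\rho_{i_1},\dots,\rho_{i_4}$ in this order translates by $2p_k$ for an increment and by $-2p_k$ for a test. Each of the four reflections changes the parity of coordinate $\bar k$.

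**Attributes.** The components are indexed by $0,1,2,3$.

| Attribute | Components containing it |
|---|---|
| $Z_i$, for $0\le i\le3$ | $i$ |
| $B_{ij}$, for $ij\in\{01,02,12,13,23\}$ | $i,j$ |
| $\mathsf{Nil}_k,\ \mathsf{Pos}_k,\ \mathsf{Even}_k,\ \mathsf{Odd}_k$ | $\bar k$ |
| $\mathsf{Zero}_k$ | $0,\bar k$ |
| $\mathsf{Seed}_k$ | $k$ |
| $\mathsf{Sum},\ \mathsf{Sep}$ | $0,3$ |
| $\mathsf{State}_q$, for each state $q$ | $3$ |
| $\mathsf{Move}_{q,j}$, for non-halting $q$ and $1\le j\le4$ | $i_j$ |

We call $\mathsf{Nil}_k,\mathsf{Zero}_k,\mathsf{Pos}_k,\mathsf{Even}_k,\mathsf{Odd}_k$ the *$k$-stripes*.

**Dependencies for the grid.**

- **(F1)** $Z_i\to A$, for all $i$ and all attributes $A$.
- **(F2)** $B_{k3}\to A$, for every $k$-stripe $A$.
- **(F3)** $\mathsf{Nil}_1\,\mathsf{Nil}_2\to Z_0$.
- **(F4)** $\mathsf{Zero}_1\,\mathsf{Zero}_2\to\mathsf{Seed}_k\,\mathsf{Even}_k\,\mathsf{State}_{\mathit{init}}$.

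**Dependencies for the parity filters.**

- **(F5)** $\mathsf{Seed}_1\to\mathsf{Sum}$ and $B_{12}\to\mathsf{Sum}$.
- **(F6)** $B_{12}\to\mathsf{Sep}$ and $B_{01}\,\mathsf{Sum}\to\mathsf{Sep}$.
- **(F7)** $\mathsf{Seed}_k\,\mathsf{Sep}\to\mathsf{Odd}_k$.
- **(F8)** $B_{\bar k3}\,\mathsf{Sum}\to\mathsf{Even}_k\,\mathsf{Odd}_k$.

**Dependencies for the machine.** For each state $q$ with an instruction on counter $k$:

- **(F9)** For an increment, $\mathsf{State}_q\,\mathsf{Even}_k\to\mathsf{Move}_{q,1}$. For a test, $\mathsf{State}_q\,\mathsf{Pos}_k\to\mathsf{Move}_{q,1}$ and $\mathsf{State}_q\,\mathsf{Zero}_k\to\mathsf{State}_{\mathrm{zero}(q)}$.
- **(F10)** For both kinds of instruction,
$$\begin{aligned}\mathsf{Move}_{q,1}\,\mathsf{Odd}_{\bar k}&\to\mathsf{Move}_{q,2},&\qquad \mathsf{Move}_{q,2}\,\mathsf{Even}_{\bar k}&\to\mathsf{Move}_{q,3},\\ \mathsf{Move}_{q,3}\,\mathsf{Odd}_{\bar k}&\to\mathsf{Move}_{q,4},& \mathsf{Move}_{q,4}\,\mathsf{Even}_{\bar k}&\to\mathsf{State}_{\mathrm{next}(q)}.\end{aligned}$$
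- **(F11)** For an increment, $\mathsf{Move}_{q,4}\,\mathsf{Even}_{\bar k}\to\mathsf{Pos}_k$.

**Dependencies for acceptance.**

- **(F12)** $\mathsf{State}_{\mathit{acc}}\to Z_0$.
- **(F13)** $B_{0k}\,B_{\bar k3}\to Z_0$.

This defines $\Delta_{\mathcal C}$, which meets the syntactic restrictions of the theorem.

### A.2 Proof of Correctness: Accepting Machines

Suppose $\mathcal C$ accepts, and take any reduced solution. We show that $s_0=s_1=s_2=s_3$. By Lemma 1 and Theorem 1(2), this implies that $\Delta_{\mathcal C}$ is lossless.

**Obtaining the grid.** Put $u=s_1s_3s_2$. By (S1) and (F2), $K_{\mathsf{Nil}_1}$ contains $s_1s_3$ and $s_2$, while $K_{\mathsf{Nil}_2}$ contains $s_1$ and $s_3s_2$. Both contain the even element $u^2$, so $u^2=1$ by (F3).

Thus $s_1s_3s_2=s_2s_3s_1$. Multiplying on the left by $s_3$ shows that $s_3s_1$ and $s_3s_2$ commute. Conjugation by $s_3$ inverts both of them. Since $P=\mathbb Z^2\rtimes\langle\rho_3\rangle$, there is a homomorphism $g\mapsto\hat g$ from $P$ to $W$ with $\hat\tau_k=s_3s_{\bar k}$ and $\hat\rho_3=s_3$. By $(*)$,
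$$\hat\rho_1=s_1,\qquad\hat\rho_2=s_2,\qquad\hat\rho_3=s_3,\qquad\hat\rho_0=u.$$

Put $c=s_0u$. This element is even, and $ucu=c^{-1}$. For $v\in\mathbb Z^2$ let $c_v=\hat\theta c\hat\theta^{-1}$, where $\theta$ is translation by $v$. The stabilizer of the origin in $P$ is $\{1,\rho_0\}$, so
$$\hat g\,c_v\,\hat g^{-1}=c_{g(v)}^{\pm1}\qquad\text{for all }g\in P.$$
Define $S(A)=\{v:c_v\in K_A\}$. We use two facts repeatedly:

- For each FD $Y\to A$, we have $\bigcap_{B\in Y}S(B)\subseteq S(A)$.
- If $\hat g\in K_A$, then $S(A)$ is invariant under $g$ and $g^{-1}$.

**Initialization.** For a $k$-stripe $A$, the group $K_A$ contains $s_{\bar k}$ by (S1) and $\hat\tau_{\bar k}$ by (F2). Hence $u\in K_A$, and membership of $v$ in $S(A)$ depends only on $v_k$.

Since $K_{\mathsf{Zero}_k}$ also contains $s_0$, it contains $c$. So $S(\mathsf{Zero}_k)$ contains the line $v_k=0$. By (F4), the origin lies in $S(\mathsf{Seed}_k)$, $S(\mathsf{Even}_k)$ and $S(\mathsf{State}_{\mathit{init}})$. Invariance under $\rho_k$ gives $p_k\in S(\mathsf{Seed}_k)$.

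**The parity filters.** By (S1) and (F5), $K_{\mathsf{Sum}}$ contains $s_0$, $s_3$, $s_1s_2$, $c$ and $c_{p_1}$. It therefore contains $u=s_0c$. The maps $\rho_3\rho_0$ and $\rho_1\rho_2$ translate by $(1,1)$ and $(1,-1)$, so $K_{\mathsf{Sum}}$ contains $\hat\tau_k^{\,2}$. This element also lies in $K_{B_{\bar k3}}$. By (F8), both $S(\mathsf{Even}_k)$ and $S(\mathsf{Odd}_k)$ are invariant under $\tau_k^{\pm2}$.

Next, $(*)$ gives
$$s_1s_0s_1=(s_1cs_1)(s_1us_1)=c_{p_1}^{\pm1}\,(s_1s_2)\,s_3. \tag{$**$}$$
All factors on the right lie in $K_{\mathsf{Sum}}$. Hence $(s_1s_0)^2\in K_{\mathsf{Sum}}\cap K_{B_{01}}$, and (F6) puts this element in $K_{\mathsf{Sep}}$. The group $K_{\mathsf{Sep}}$ also contains $s_0$, $s_3$ and $s_1s_2$. By $(**)$ it contains $c_{p_1}$.

Thus $S(\mathsf{Sep})$ contains $p_1$ and $\rho_3(p_1)=p_2$. By (F7), $p_k\in S(\mathsf{Odd}_k)$. Together with the invariances above, this yields
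$$S(\mathsf{Even}_k)\supseteq\{v:v_k\text{ even}\},\qquad S(\mathsf{Odd}_k)\supseteq\{v:v_k\text{ odd}\}.$$

**Simulating the run.** We claim that every configuration $(q,a)$ of the run satisfies:

1. $2a\in S(\mathsf{State}_q)$;
2. for both $k$, the set $S(\mathsf{Pos}_k)$ contains the lines $v_k=2j$ for $1\le j\le a_k$.

This holds initially. Assume it for $(q,a)$, where $q$ has an instruction on counter $k$. For a test with $a_k=0$, (F9) gives $2a\in S(\mathsf{State}_{\mathrm{zero}(q)})$.

In the other cases, (F9) gives $2a\in S(\mathsf{Move}_{q,1})$, using item 2 for a test. Each $S(\mathsf{Move}_{q,j})$ is invariant under $\rho_{i_j}$. As we apply these four reflections to $2a$, coordinate $\bar k$ becomes odd, even, odd and even. So the four FDs of (F10) apply in turn, and the point representing the new counter vector lies in $S(\mathsf{State}_{\mathrm{next}(q)})$. For an increment, (F11) also puts this point, and therefore its whole line, in $S(\mathsf{Pos}_k)$. This proves the claim.

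**Acceptance.** Since the run accepts, some $c_v$ lies in $K_{\mathsf{State}_{\mathit{acc}}}$. By (F12), $c_v=1$. Hence $c=1$ and $s_0=\hat\rho_0$. Now $(*)$ gives $s_ks_0=s_3s_{\bar k}$. This even element lies in $K_{B_{0k}}\cap K_{B_{\bar k3}}$, so it equals $1$ by (F13). Taking both values of $k$, we obtain $s_0=s_1=s_2=s_3$.

### A.3 Proof of Correctness: Rejecting Machines

Suppose $\mathcal C$ rejects. By Theorem 1(1) it suffices to construct a finite proper solution.

**The group.** Choose an even $m\ge4$ greater than twice every counter value in the run. Let $T=(\mathbb Z/m)^2$. Parity of coordinates is well defined on $T$. Let $P_m$ be the group of maps $v\mapsto\pm v+a$ on $T$, and read $\rho_i,\tau_k$ modulo $m$.

Let $W$ consist of the pairs $(f,g)$ with $f\subseteq T$ and $g\in P_m$, with product
$$(f,g)(f',g')=(f\,\triangle\,g(f'),\ gg').$$
A pair is even if $g$ is a translation. The four odd involutions are
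$$s_0=(\{0\},\rho_0),\qquad s_i=(\emptyset,\rho_i)\quad(i=1,2,3).$$

If $H\le P_m$ preserves $S\subseteq T$, write $[S;H]$ for the subgroup $\{(f,g):f\subseteq S,\ g\in H\}$. Note that
$$[S;H]\cap[S';H']=[S\cap S';H\cap H'].$$
Let $H_k$, $H'_k$ and $H_+$ consist of the maps $v\mapsto\pm v+a$ with, respectively, $a_k=0$, $a_k$ even, and $a_1+a_2$ even.

**Recording the run.** Put $C_q=\{2a\bmod m:(q,a)\text{ occurs in the run}\}$. For a state $q$ with an instruction on counter $k$, let $C_{q,1}=C_q$ for an increment, and $C_{q,1}=\{v\in C_q:v_k\ne0\}$ for a test. Define $C_{q,j+1}=\rho_{i_j}(C_{q,j})$ for $1\le j\le4$.

By the choice of $m$, a coordinate of $2a$ vanishes modulo $m$ only when that counter is zero. Hence $C_{q,5}\subseteq C_{\mathrm{next}(q)}$. For a test, we also have $C_q\setminus C_{q,1}\subseteq C_{\mathrm{zero}(q)}$.

**The subgroups.**

| $A$ | $K_A$ |
|---|---|
| $Z_i$ | $\langle s_i\rangle$ |
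| $B_{ij}$ | $\langle s_i,s_j\rangle$, whose even part is $\langle s_is_j\rangle$ |
| $\mathsf{Nil}_k$ | $[\emptyset;H_k]$ |
| $\mathsf{Zero}_k$ | $[\{v:v_k=0\};H_k]$ |
| $\mathsf{Pos}_k$ | $[\{v:v_k\text{ even and nonzero}\};H_k]$ |
| $\mathsf{Even}_k$ | $[\{v:v_k\text{ even}\};H'_k]$ |
| $\mathsf{Odd}_k$ | $[\{v:v_k\text{ odd}\};H'_k]$ |
| $\mathsf{Seed}_k$ | $[\{0,p_k\};\langle\rho_k\rangle]$ |
| $\mathsf{Sum}$ | $[T;H_+]$ |
| $\mathsf{State}_q$ | $[C_q\cup\rho_3(C_q);\langle\rho_3\rangle]$ |
| $\mathsf{Move}_{q,j}$ | $[C_{q,j}\cup C_{q,j+1};\langle\rho_{i_j}\rangle]$ |

It remains to define $K_{\mathsf{Sep}}$. Let $W_1$ be the group defined like $W$, but with $\mathbb Z/m$ in place of $T$. For $f\subseteq T$ put
$$f^\flat=\{z\in\mathbb Z/m: z\text{ is even and }|\{v\in f:v_1+v_2=z\}|\text{ is odd}\}.$$
For $g:v\mapsto\pm v+a$ in $H_+$, let $g^\flat(z)=\pm z+a_1+a_2$. The map $g$ sends the line $v_1+v_2=z$ bijectively onto the line $v_1+v_2=g^\flat(z)$, and $g^\flat$ preserves parity. Therefore $\psi(f,g)=(f^\flat,g^\flat)$ is a homomorphism from $K_{\mathsf{Sum}}$ to $W_1$. Set
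$$K_{\mathsf{Sep}}=\psi^{-1}\big(\langle\psi(s_0),\psi(s_3)\rangle\big).$$

Condition (S1) is immediate from these definitions. Since $K_{Z_1}\cap K_{Z_2}=\{1\}$, the solution will be proper once (S2) is verified.

**Checking the dependencies.**

**(F1)** The even part of $K_{Z_i}$ is trivial.

**(F2)** The even part of $K_{B_{k3}}$ is generated by $(\emptyset,\tau_{\bar k})$, and $\tau_{\bar k}\in H_k\subseteq H'_k$.

**(F3)** We have $H_1\cap H_2=\langle\rho_0\rangle$, so the even part of the intersection is trivial.

**(F4)** The even part of the intersection is generated by $(\{0\},1)$. The origin belongs to the set used for each attribute on the right.

**(F5)** The group $K_{\mathsf{Sum}}$ contains every pair $(f,1)$. It contains $s_1s_2$ because $\rho_1\rho_2$ translates by $(1,-1)$.

**(F6)** We have $\psi(s_1s_2)=1$, which gives the first FD. Since $s_1s_0=(\{p_1\},\tau_1)$, the even part of $K_{B_{01}}\cap K_{\mathsf{Sum}}$ is generated by $(s_1s_0)^2=(\{p_1,2p_1\},\tau_1^2)$. The second FD follows from
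$$\psi\big((s_1s_0)^2\big)=(\{2\},\ z\mapsto z+2)=\psi(s_3s_0).$$

**(F7)** An even element of $K_{\mathsf{Seed}_k}$ has the form $(f,1)$ with $f\subseteq\{0,p_k\}$. If $0\in f$, its image under $\psi$ is $(\{0\},1)$.

The even elements of $\langle\psi(s_0),\psi(s_3)\rangle$ are the powers
$$\psi(s_3s_0)^j=(\{2\}\triangle\{4\}\triangle\cdots\triangle\{2j\},\ z\mapsto z+2j),\qquad j\ge0.$$
The second entry is the identity only when $m/2$ divides $j$. In that case the first entry is empty or is the set of all even residues. As $m\ge4$, it is never $\{0\}$. So $(f,1)\in K_{\mathsf{Sep}}$ implies $f\subseteq\{p_k\}$, and hence $(f,1)\in K_{\mathsf{Odd}_k}$.

**(F8)** The even part of the intersection is generated by $(\emptyset,\tau_k^2)$, and $\tau_k^2\in H'_k$.

In (F9)–(F11), all even elements of the intersection have the form $(f,1)$, so it suffices to compare subsets of $T$.

**(F9)** Both coordinates are even on $C_q$ and odd on $\rho_3(C_q)$. The intersection with the stripe is therefore $C_{q,1}$ when the right side is $\mathsf{Move}_{q,1}$. It is $C_q\setminus C_{q,1}\subseteq C_{\mathrm{zero}(q)}$ when the right side is $\mathsf{State}_{\mathrm{zero}(q)}$.

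**(F10)** Coordinate $\bar k$ is even on $C_{q,1},C_{q,3},C_{q,5}$ and odd on $C_{q,2},C_{q,4}$. So the intersection in the $j$-th FD is $C_{q,j+1}$, which lies in the set used on the right.

**(F11)** The intersection is $C_{q,5}$. Its points represent counter vectors just after an increment of counter $k$, so their $k$-th coordinate is even and nonzero.

**(F12)** The run rejects, so $C_{\mathit{acc}}=\emptyset$ and the even part of $K_{\mathsf{State}_{\mathit{acc}}}$ is trivial.

**(F13)** Every element of $K_{B_{\bar k3}}$ has empty first entry. The even elements of $K_{B_{0k}}$ are
$$(s_ks_0)^j=(\{p_k\}\triangle\{2p_k\}\triangle\cdots\triangle\{jp_k\},\ \tau_k^j),\qquad 0\le j<2m.$$
The first entry is empty only for $j=0$, so the even part of the intersection is trivial.

This completes the proof of Theorem 3. ∎

## B Detailed Proof of Theorem 4: Limits on Reconstruction

We use two published results.

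**Locality** [Gaifman, 1982]. Call two values of an instance adjacent if they occur in a common fact. The *$d$-neighborhood* of a tuple is the subinstance induced by the values within distance $d$ of it, with the tuple distinguished. From a quantifier rank $\ell$ one can compute a radius $d(\ell)$ with the following property: two tuples of one instance that have isomorphic $d(\ell)$-neighborhoods satisfy the same formulas of rank at most $\ell$.

**Groups of linear systems.** Take a finite system of linear equations over $\mathbb Z/2$. Its group $\Gamma$, usually called its solution group, has one generator for each variable and a further generator $J$. The defining relations say that:

- every generator has square $1$ and commutes with $J$;
- variables occurring in a common equation commute;
- $x_1\cdots x_n=J^b$ for each equation $x_1+\dots+x_n=b$.

**Theorem 5** [Slofstra, 2020, Section 3].

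1. *For some system, $J\ne1$ in $\Gamma$, but every finite-dimensional unitary representation of $\Gamma$ sends $J$ to the identity. Hence so does every homomorphism to a finite group.*
2. *It is undecidable, given a system, whether $J=1$ in $\Gamma$.*

### B.1 The Reduction

A *block system* is a finite set $I$ with two distinct elements $e,J$, covered by a finite family of subsets called *blocks*. Each block contains $e$ and $J$, has at least four elements, and carries the structure of an elementary abelian 2-group with identity $e$. A *representation* is a map from $I$ to a group that is a homomorphism on each block.

The decomposition $\Delta_I$ has one component for each $g\in I$, with an identifier $Z_g$ that occurs only in that component. For each block $E$ and each two-element subset $\{g,h\}\subseteq E$, it has an attribute $B^E_{g,h}$ in components $g$ and $h$. The *label* of this attribute is the product $gh$ in $E$.

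Besides $Z_g\to A$ for all $g$ and $A$, we include the following FDs for attributes $B,B'$ of the same block:

- $B\to B'$, if their labels are equal;
- $BB'\to Z_e$, if their labels differ.

### B.2 Proof of Correctness

**Lemma 2.** *If every representation of $I$ sends $J$ to $1$, then $\Delta_I$ is lossless. If every representation in a finite group does so, then $\Delta_I$ is finitely lossless.*

*Proof.* Take a reduced solution, finite in the second case. By Theorem 1 and Lemma 1, it suffices to show that all the $s_g$ are equal. Put $\varphi(g)=s_es_g$.

Let $g,h$ be distinct non-identity elements of a block $E$, and put $w=s_es_gs_{gh}s_h$. The pair $\{gh,h\}$ has label $g$, so the subgroup of $B^E_{e,g}$ contains $s_e$, $s_g$ and $s_{gh}s_h$. Likewise the subgroup of $B^E_{e,h}$ contains $s_e$, $s_h$ and $s_gs_{gh}$. Both subgroups contain $w$, and the labels $g,h$ differ. So $w=1$, which says that
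$$\varphi(gh)=\varphi(h)\varphi(g).$$
Applying this to $gh$ and $h$ gives $\varphi(g)=\varphi(h)^2\varphi(g)$, so $\varphi(h)^2=1$. Since $|E|\ge4$, this covers every non-identity $h\in E$. Hence $\varphi$ is a representation.

By hypothesis $\varphi(J)=1$, that is, $s_J=s_e$. For $g\in E\setminus\{e,J\}$, the element $s_gs_e=s_gs_J$ now lies in the subgroups of $B^E_{e,g}$ and $B^E_{J,g}$. Their labels differ, so $s_g=s_e$. ∎

A *$d$-witness* for a decomposition is a finite legal relation $r$, with tuples $t\in r$ and $t'\notin r$ over the values of $r$, such that $t$ and $t'$ have isomorphic $d$-neighborhoods in $\mathcal M(r)$. A $d(\ell)$-witness excludes every reconstruction formula of rank at most $\ell$.

**Lemma 3.** *If $I$ has a representation that is injective on each block, then $\Delta_I$ has a $d$-witness for every $d$.*

*Proof.* Let $\varphi:I\to H$ be such a representation. Take $W=H\times\mathbb Z/2$, with parity given by the second entry, and let $s_g=(\varphi(g),1)$. Assign $\langle s_g\rangle$ to $Z_g$, and $\langle s_g,s_h\rangle$ to $B^E_{g,h}$.

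The latter subgroup has four elements, and its only nontrivial even element is $(\varphi(gh),0)$. Injectivity on blocks therefore gives (S2). The solution is proper because $s_e\ne s_J$.

Let $t_w,r_0,r_1$ be as in the proof of Theorem 1(1), and let $\mathcal V$ be the common image of $r_0$ and $r_1$. Left multiplication of cosets by $s_e$ is an automorphism of $\mathcal V$. It sends $t_1\in r_0$ to $t_{s_e}\notin r_0$.

All the subgroups $K_A$ are finite, so each value occurs in finitely many facts of $\mathcal V$. Hence only finitely many facts contain a value within distance $d$ of $t_1$ or $t_{s_e}$. Choose a finite $r\subseteq r_0$ that contains $t_1$ and whose image contains all these facts. Then $r$ is legal, and the two tuples have the same $d$-neighborhoods in $\mathcal M(r)$ as in $\mathcal V$. So $(r,t_1,t_{s_e})$ is a $d$-witness. ∎

**Putting the pieces together.** Say that a block system *fits* a linear system if the generators of $\Gamma$ can be mapped into $I$, with $J\mapsto J$, so that each defining relation has all its letters in one block and holds in that block. This condition is decidable. If $I$ fits, every representation $\varphi$ of $I$ induces a homomorphism from $\Gamma$ that sends $J$ to $\varphi(J)$.

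Suppose $J\ne1$ in $\Gamma$. For each defining relation, take the subgroup of $\Gamma\times\mathbb Z/2$ generated by its letters, by $J$, and by the factor $\mathbb Z/2$. These generators commute and have square $1$. So the subgroup is a finite elementary abelian 2-group with at least four elements. The union of these subgroups, with the subgroups as blocks, is a fitting block system $I_\Gamma$. Its inclusion in $\Gamma\times\mathbb Z/2$ is an injective representation. By Lemma 3, $\Delta_{I_\Gamma}$ has $d$-witnesses for all $d$.

For part 1 of Theorem 4, take the system of Theorem 5(1). Then $\Delta_{I_\Gamma}$ is finitely lossless by Lemma 2, and it has no reconstruction formula by locality.

For part 2, suppose a computable bound $f$ exists. We claim that $J\ne1$ in $\Gamma$ exactly when some fitting block system $I$ is such that $\Delta_I$ has a $d(f(|\Delta_I|))$-witness. If $J\ne1$, take $I_\Gamma$. If $J=1$, then $\Delta_I$ is lossless for every fitting $I$ by Lemma 2, so the bound $f$ excludes such a witness.

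The claim makes $J\ne1$ a recursively enumerable condition. The condition $J=1$ is recursively enumerable as well, since $\Gamma$ is finitely presented. This contradicts Theorem 5(2). ∎

## C Refinements of the Results

**Publishing counts or marginals.** Let a source be a finite multiset, or a finitely supported probability distribution, whose support is legal. It is undecidable whether four marginals always determine such a source.

Indeed, if $\mathcal C$ accepts, then equal marginals on the components of $\Delta_{\mathcal C}$ imply equal supports. The weights can then be read from any one marginal, since each component contains a key. If $\mathcal C$ rejects, give uniform weights to the two relations obtained in Appendix A.3. Each component is a key and the projections agree, so the marginals agree.

**Typed inclusion dependencies.** Take two relation symbols $R,R'$ over $U$, each constrained by $\Sigma$. Add $R[X_i]\subseteq R'[X_i]$ and $R'[X_i]\subseteq R[X_i]$ for every $i$. These dependencies imply $R[U]\subseteq R'[U]$ exactly when $\Delta$ is lossless, and likewise in the finite. By Theorem 3, both finite and unrestricted implication are undecidable for FDs together with eight typed inclusion dependencies between two relations.
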